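\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\DF}{\mathbf{D}_F}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{examples}[theo]{Examples}
\theoremstyle{remark}
\newtheorem{rems}[theo]{Remarks}

\title[Root polynomials beyond the hyperbolic case]{Formal root polynomials beyond\\ the hyperbolic formal group law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lenart and Zainoulline showed that, for the hyperbolic formal group law, root polynomials compute the expansions of Weyl group elements in the Demazure and push-pull bases of the formal Demazure algebra. They asked for an extension to other laws. We give one for every formal group law, by multiplying the Chern classes of the roots by explicit units. In types $A_n$ and $C_2$ no prime has to be inverted, even for cobordism; in the other types it is enough to invert the bad primes. We then determine when the algebra has any triangular basis with constant structure constants, which is the property underlying the method. The answer is complete for the classical types over any ring, and for all types over algebraically closed fields. Over such fields, allowing Weyl-invariant structure constants adds exactly two cases. We also give a subword formula for the localizations of Bott-Samelson classes.
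\end{abstract}

\maketitle

\section{Introduction}

The restriction of an equivariant Schubert class of $G/B$ to a torus fixed point is a sum over subwords of a reduced word. This is due to Andersen-Jantzen-Soergel and Billey \cite{AJS,Bi} in cohomology, and to Graham and Willems \cite{Gr,Wi} in $K$-theory. These sums are the coefficients of a product of linear factors, called a {\em root polynomial}. For an oriented cohomology theory with formal group law $F$, the analogous problem is to expand a Weyl group element in the Demazure or push-pull basis of the formal Demazure algebra $\DF$.

Lenart and Zainoulline \cite[Theorem~4.4]{LZ} solved this problem by root polynomials when $F$ is the {\em hyperbolic} law. They showed that their statement fails for other laws, already in type $A_2$, and asked for a generalization \cite[Remarks~4.5~(3)]{LZ}. The difficulty is that the relations among the Demazure elements acquire coefficients which do not commute with these elements. Later work has extended the hyperbolic theorem to Kac-Moody root systems \cite{CZZ2} and to Kazhdan-Lusztig Schubert classes of Grassmannians \cite{LZZ}. There is also a subword formula \cite{LXZ} for the elliptic classes with dynamical parameters of \cite{RW}. For a general $F$, the formulas of Goldin and Zhong \cite{GZ} take as input the expansions of products of Demazure elements in $\DF$. With rational coefficients, the logarithm of $F$ identifies $\DF$ with the algebra of the additive law \cite[Theorem~7.4]{HMSZ}, but it does not preserve the Demazure elements.

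In this paper we extend the theorem of Lenart and Zainoulline to every formal group law. We replace the Chern class $x_\alpha$ of each root by a unit multiple $z_\alpha$, so that the $z_\alpha$ are permuted by the Weyl group and add according to a hyperbolic law. We do not require $z_\alpha$ to be a series in $x_\alpha$ alone, so the two laws need not be isomorphic. The root polynomials built from the $z_\alpha$ are independent of reduced words, and they give a formula for the original transition coefficients whose first term is the formula of \cite{LZ}. In types $A_n$ and $C_2$ this works over the Lazard ring, and in the other types it works once the bad primes are inverted.

It is natural to ask whether a better choice of basis would remove the remaining denominators. We prove that it would not. The method needs a triangular basis of $\DF$ whose structure constants are central. If they lie in the ground ring, then for each bad prime $p$ the $p$-series of $F$ must vanish modulo $(p,v_1)$, where $v_1$ is its coefficient of degree $p$. This condition is also sufficient in the classical types over any ring, and in all types over an algebraically closed field. Over such a field, allowing arbitrary Weyl-invariant structure constants adds only $C_2$ in characteristic $2$ and $G_2$ in characteristic $3$.

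Section~\ref{background} fixes notation and recalls the hyperbolic case. In Section~\ref{coord} we construct the elements $z_\alpha$. Section~\ref{roots} contains the extension of the theorem of \cite{LZ}, namely Theorem~\ref{main}. In Section~\ref{obstr} we establish the obstruction (Theorem~\ref{nogo}) and the resulting classification. In Section~\ref{bs} we apply the root polynomials to Bott-Samelson classes, in connection with \cite[Problem~6.1]{LZ}.

\section{Background}\label{background}

\subsection{Formal group laws}
Let $F(x,y)=x+y+a_{11}xy+\cdots$ be a one-dimensional commutative formal group law over a commutative ring $R$. We write $+_F$ and $-_F$ for its operations, and $[m]_F$ for multiplication by $m\in\zz$. The notation $a\sim b$ means that $a$ is $b$ times a unit. For any series $\phi(t)=t+\cdots$ we have
\begin{equation}\label{diff}
x-_Fy\sim x-y\sim\phi(x)-\phi(y)\,.
\end{equation}
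Given a prime $p$, let $v_1$ be the coefficient of $t^p$ in $[p]_F(t)$; for $p=2$ it is $a_{11}$. If $pR=0$, then $[p]_F(t)$ is a series in $t^p$. Over a field of characteristic $p$, either $[p]_F(t)\sim t^{p^h}$, and $F$ has {\em height} $h$, or $[p]_F(t)=0$, and the height is infinite. If the field is algebraically closed, laws of height $1$ are isomorphic to the multiplicative law, and laws of infinite height to the additive one. The universal law is defined over the Lazard ring $\mathbb L$, a polynomial ring over $\zz$. See \cite{Haz} for these facts.

The {\em hyperbolic law} with parameters $\mu_1,\mu_2$ is
\[H(x,y)=\frac{x+y-\mu_1xy}{1+\mu_2xy}\,.\]
In characteristic $p$ it satisfies
\begin{equation}\label{pH}
[p]_H(t)\sim e\,t^p\,,\qquad\text{where $e$ is a polynomial in $\mu_1,\mu_2$}\,.
\end{equation}
Indeed, put $\mu_1=a+b$ and $\mu_2=-ab$ in $\mathbb F_p[a,b]$. The map $t\mapsto(1-at)/(1-bt)$ turns $+_H$ into multiplication. Hence $[p]_H(t)=et^p/(1+e't^p)$, where $e=(a-b)^{p-1}$ and $e'=ab(a^{p-1}-b^{p-1})/(a-b)$ are symmetric in $a,b$.

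\subsection{The formal Demazure algebra}
Let $\Phi$ be a finite root system with simple roots $\alpha_1,\ldots,\alpha_n$, weight lattice $\Lambda$, Weyl group $W$, longest element $w_\circ$, and Bruhat order $\le$. Whenever we speak of the type of $\Phi$ we assume it irreducible, and we identify $B_2$ with $C_2$. The {\em bad primes} are $2$ in types $B_n,C_n$ ($n\ge2$) and $D_n$ ($n\ge4$); $2,3$ in types $G_2,F_4,E_6,E_7$; and $2,3,5$ in type $E_8$. Type $A_n$ has none.

Let $S=R[[\Lambda]]_F$ be the formal group algebra \cite{CPZ}. It contains elements $x_\lambda$, $\lambda\in\Lambda$, with $x_{\lambda+\nu}=x_\lambda+_Fx_\nu$, and is the power series ring in those attached to a basis of $\Lambda$. It is functorial in $R$ and in the lattice. Its augmentation ideal $\cI$ satisfies $\cI/\cI^2=R\otimes\Lambda$, and $s_\alpha q-q\in x_\alpha S$ for $q\in S$ and $\alpha\in\Phi$. As usual, we assume that no $x_\alpha$ is a zero divisor. This is automatic when every root is primitive in $\Lambda$, as in the exceptional types. We abbreviate $x_{\pm\alpha_i}$ to $x_{\pm i}$, and do the same for other families indexed by roots.

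Let $Q=S[1/x_\alpha:\alpha\in\Phi]$, and let $Q_W=\bigoplus_wQ\delta_w$, with $\delta_wq=w(q)\delta_w$ and $\delta_v\delta_w=\delta_{vw}$. Writing $\delta_i=\delta_{s_i}$, put
\[X_i=\frac1{x_i}(\delta_i-1)\,,\qquad Y_i=(1+\delta_i)\frac1{x_{-i}}\,.\]
The algebra $\DF\subset Q_W$ is generated by $S$ and the $X_i$. Its $S$-dual is a model for the equivariant cohomology of $G/B$. For a word $I=(i_1,\ldots,i_l)$ set $X_I=X_{i_1}\cdots X_{i_l}$, and similarly for other families. We denote by $I|A$ the subword in the positions $A\subset\{1,\ldots,l\}$, and by $I^{-1}$ the reversed word.

Fix a reduced word $I_v$ for each $v\in W$. By \cite{CZZ,CZZ1}, both $\{X_{I_v}\}$ and $\{Y_{I_v}\}$ are bases of the left $S$-module $\DF$. The elements $X_{I_v}$ and $Y_{I_v}$ involve only the $\delta_\tau$ with $\tau\le v$, and the coefficient of $\delta_v$ in each is $\prod_{\beta\in\Phi^+\cap v\Phi^-}x_\beta^{-1}$. The coefficients that we want to compute are defined by
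\[\delta_w=\sum_{v\le w}b^X_{w,I_v}X_{I_v}=\sum_{v\le w}b^Y_{w,I_v}Y_{I_v}\,.\]
We call an $S$-basis $\{Z_v\}$ of $\DF$ {\em triangular} if $Z_v\in S^\times X_{I_v}+\sum_{\tau<v}SX_{I_\tau}$. Equivalently, $Z_v\in\DF$ involves only the $\delta_\tau$ with $\tau\le v$, and its coefficient of $\delta_v$ is the one above times a unit of $S$. In particular, if $Z_i\in S^\times X_i+S$ for all $i$, then $\{Z_{I_v}\}$ is a triangular basis.

\subsection{The hyperbolic case}\label{hyp}
Let $F=H$ over $\zz[\mu_1,\mu_2]$. Then $Y_i=X_i+\mu_1$ and $Y_i^2=\mu_1Y_i$. The two sides of each braid relation for the $Y_i$ differ by a combination of shorter products, with coefficients in $\mu_2\zz[\mu_2]$; see \cite[Section~2.3]{LZ2}. Consequently, for every word $I$ we have
\begin{equation}\label{pi}
X_I=\sum_v\pi^X_{I,v}X_{I_v}\,,\qquad Y_I=\sum_v\pi^Y_{I,v}Y_{I_v}\,,\qquad \pi^X_{I,v},\,\pi^Y_{I,v}\in\zz[\mu_1,\mu_2]\,,
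\end{equation}
cf. \cite[Section~4.1]{LZ}. When $\mu_2=0$, the $X_i$ also satisfy the braid relations. In that case $\pi^X_{I,v}=(-\mu_1)^{|I|-\ell(v)}$ if $v$ is the Demazure product of $I$, and $\pi^X_{I,v}=0$ otherwise.

\section{Hyperbolic coordinates}\label{coord}

Let $F$ be arbitrary again, and let $C$ denote either $R$ or the invariant ring $S^W$. Both are central in $\DF$. A hyperbolic law $H$ with $\mu_1,\mu_2\in C$ makes $\cI$ into an abelian group, on which $W$ acts by automorphisms.

\begin{defi}
A system of {\em $H$-coordinates} is a $W$-equivariant homomorphism $\lambda\mapsto z_\lambda$ from the root lattice $\zz\Phi$ to $(\cI,+_H)$, such that $z_\alpha\sim x_\alpha$ for every root $\alpha$.
\end{defi}

An isomorphism $\phi$ from $F$ to $H$ gives the coordinates $z_\lambda=\phi(x_\lambda)$. The next result provides coordinates in many cases where there is no such isomorphism.

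\begin{theo}\label{exist}
Let $H$ be a hyperbolic law over $R$. Then $H$-coordinates exist in each of the following cases.
\begin{itemize}
\item[(a)] $\Phi$ has type $A_n$.
\item[(b)] $\Phi$ has type $B_n$, $C_n$ or $D_n$, all coefficients of $[2]_F(t)$ lie in the ideal $(2,a_{11})$, and $\mu_1\equiv a_{11}$ modulo $2$.
\item[(c)] $\Phi$ has type $G_2,F_4,E_6,E_7,E_8$, the respective integer $N=6,12,6,12,60$ is not a zero divisor in $R$, and $F\equiv H$ modulo $N^2$.
\end{itemize}
In particular, they exist for all $F$ and $H$ when the bad primes are invertible. Moreover:
\begin{itemize}
\item[(d)] If $\Phi$ has type $C_2$, or has type $G_2$ and $2\in R^\times$, then every $F$ has $H$-coordinates for some hyperbolic law $H$ over $S^W$.
\end{itemize}
\end{theo}

\begin{proof}
We write $\sum^H$ for sums in $(\cI,+_H)$.

(a) Let $\epsilon_1,\ldots,\epsilon_{n+1}$ be the weights of the standard representation. Each $\lambda\in\zz\Phi$ is uniquely of the form $\sum m_k\epsilon_k$ with $\sum m_k=0$. Set $z_\lambda=\sum^H_k[m_k]_H(x_{\epsilon_k})$. This is an equivariant homomorphism, and \eqref{diff} gives
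\[z_{\epsilon_j-\epsilon_k}=x_{\epsilon_j}-_Hx_{\epsilon_k}\sim x_{\epsilon_j}-_Fx_{\epsilon_k}=x_{\epsilon_j-\epsilon_k}\,.\]

(b) Let $\bar t=[-1]_F(t)$ and $\eta=t\bar t$. By symmetry, $F(x,y)=x+y+xy\,G(x+y,xy)$ for some series $G$. Solving $F(t,\bar t)=0$ for $t+\bar t$ gives, for any $F$,
\begin{equation}\label{kappa}
t+\bar t=\eta\,\kappa(\eta)\,,\qquad\kappa(0)=-a_{11}\,,
\end{equation}
where $\kappa$ is a series over $R$. Modulo $(2,a_{11})=(2,\mu_1)$ our hypothesis gives $\bar t=t$, so $t^2\kappa(t^2)=0$. Thus the coefficients of $\kappa$ lie in $(2,\mu_1)$, and we can write
\[\kappa(\eta)=\mu_1\big(1+\eta P_1(\eta)\big)+2P_2(\eta)\,.\]
Put $\phi(t)=t(1+\eta P_1)/(1-tP_2)$. Then
\[\phi(t)+\phi(\bar t)=\frac{(1+\eta P_1)\,\eta\,(\kappa-2P_2)}{(1-tP_2)(1-\bar tP_2)}=\mu_1\phi(t)\phi(\bar t)\,,\]
that is, $\phi(t)+_H\phi(\bar t)=0$. The group $W$ acts by signed permutations on the usual weights $\epsilon_1,\ldots,\epsilon_n$. Hence $z_{\pm\epsilon_k}=\phi(x_{\pm\epsilon_k})$ extends to an equivariant homomorphism on $\bigoplus_k\zz\epsilon_k\supset\zz\Phi$. Every root is one of the weights $\pm\epsilon_k$ or a difference of two of them, so $z_\alpha\sim x_\alpha$ by \eqref{diff}.

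(c) The construction is modelled on the trace form map from a group to its Lie algebra \cite{BR}. Let $\Omega$ be the set of short roots in types $G_2,F_4$, an orbit of minuscule weights in types $E_6,E_7$, and the set of roots in type $E_8$. Normalize the invariant form so that the shortest roots have squared length $2$. Then $(\lambda,\nu)\in\zz$ for $\lambda\in\zz\Phi$ and $\nu\in\Omega$. By Schur's lemma, $\lambda\mapsto\sum_{\nu\in\Omega}(\lambda,\nu)\nu$ is multiplication by a scalar. Taking traces, this scalar is $|\Omega|(\nu,\nu)/n=N$. Consider the equivariant homomorphism
\[\lambda\mapsto t_\lambda={\sum_{\nu\in\Omega}}^{H}\,[(\lambda,\nu)]_H(x_\nu)\,.\]
Modulo $N^2$ we have $t_\lambda\equiv x_{N\lambda}\equiv[N]_H(x_\lambda)$, so $t_\lambda-_H[N]_H(x_\lambda)\in N^2\cI$. Now $[N]_H(Nt)=N^2\psi(t)$ with $\psi(t)=t+\cdots\in R[[t]]$, and $\psi$ is bijective on $\cI$. Therefore $N^2\cI\subset[N]_H(\cI)$, and $t_\lambda=[N]_H(z_\lambda)$ for some $z_\lambda\in\cI$. By considering terms of lowest degree, we see that $[N]_H$ is injective on $\cI$. So $z_\lambda$ is unique, and $z$ is an equivariant homomorphism. The linear term of $z_\lambda$ is $\lambda$.

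A root $\alpha$ is primitive, so $S/x_\alpha S$ is a power series ring over $R$, and $[N]_H$ is injective on its augmentation ideal. In this quotient $x_\nu=x_{s_\alpha\nu}$, while $(\alpha,s_\alpha\nu)=-(\alpha,\nu)$. Hence the image of $t_\alpha$ vanishes, and so does that of $z_\alpha$. Thus $z_\alpha\in x_\alpha S$, and comparing linear terms gives $z_\alpha\sim x_\alpha$.

(d) In type $C_2$, let $\eta_k=x_{\epsilon_k}x_{-\epsilon_k}$. With $\kappa$ as in \eqref{kappa}, take $\mu_2=0$ and
\[\mu_1=\frac{\eta_1\kappa(\eta_1)-\eta_2\kappa(\eta_2)}{\eta_1-\eta_2}\,,\]
where the division is performed with $\eta_1,\eta_2$ as indeterminates. This series is symmetric, so $\mu_1\in S^W$. By construction, $x_{\epsilon_k}+_Hx_{-\epsilon_k}=\eta_k\kappa(\eta_k)-\mu_1\eta_k$ is the same for $k=1,2$. Write $\lambda\in\zz\Phi$ as $\sum m_\nu\nu$ with $\sum m_\nu=0$, where $\nu$ runs over $\epsilon_1,-\epsilon_1,\epsilon_2,-\epsilon_2$. The vector $(m_\nu)$ is unique up to multiples of $(1,1,-1,-1)$. Hence $z_\lambda=\sum^H_\nu[m_\nu]_H(x_\nu)$ is well defined, and we conclude as in (a).

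In type $G_2$, let $\pm\epsilon_1,\pm\epsilon_2,\pm\epsilon_3$ be the short roots, with $\sum\epsilon_k=0$. Put $\phi(t)=(t-\bar t)/2$ and $t_k=\phi(x_{\epsilon_k})$, so that $\phi(x_{-\epsilon_k})=-t_k$. The sum $t_1+t_2+t_3$ vanishes modulo each $t_k$. Since $S=R[[t_1,t_2]]$, and $t_1t_2$ is not a zero divisor modulo $t_3$, it follows that
\[t_1+t_2+t_3=-\mu_2\,t_1t_2t_3\]
for some $\mu_2\in S$. The group $W$ acts on the $t_k$ by permutations and a simultaneous change of sign, so $\mu_2\in S^W$. With $\mu_1=0$, the identity says that $t_1+_Ht_2=-t_3$. Thus $z_{\pm\epsilon_k}=\pm t_k$ extends to $\zz\Phi$, and we conclude as in (b).
\end{proof}

Coordinates on the components of a reducible root system, for one and the same $H$, combine to give coordinates on the whole system.

\section{Root polynomials for an arbitrary formal group law}\label{roots}

\subsection{Definition and basic facts}
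Fix $H$-coordinates, with $\mu_1,\mu_2\in C$, and let $u_\alpha=z_\alpha/x_\alpha\in S^\times$. Define
\[\tX_i=\frac1{z_i}(\delta_i-1)\,,\qquad\tY_i=(1+\delta_i)\frac1{z_{-i}}=\tX_i+\mu_1\,.\]
Thus $X_i=u_i\tX_i$ and $Y_i=\tY_iu_{-i}$. Let $\cH\subset\DF$ be the $C$-algebra generated by the $\tX_i$.

\begin{lem}\label{hecke}
The identities {\rm\eqref{pi}} hold for $\tX$ and $\tY$. Both $\{\tX_{I_v}\}$ and $\{\tY_{I_v}\}$ are $C$-bases of $\cH$ and triangular bases of $\DF$. Hence
\[{\rm ev}\colon S\otimes_C\cH\to\DF\,,\qquad q\otimes h\mapsto qh\,,\]
is an isomorphism of left $S$-modules.
\end{lem}

\begin{proof}
Let $S_0$ be the formal group algebra of the root lattice for the hyperbolic law with indeterminate parameters. It embeds in that of the weight lattice, since the map becomes an isomorphism with rational coefficients. So \eqref{pi} holds in the twisted group algebra of the localization of $S_0$. Specializing the parameters and sending $x_\lambda$ to $z_\lambda$ defines an equivariant ring homomorphism $S_0\to S$. It extends to the twisted group algebras, and carries $X_i,Y_i$ to $\tX_i,\tY_i$. This proves the first assertion, so both families span $\cH$ over $C$. They are triangular bases because $\tX_i,\tY_i\in S^\times X_i+S$.
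\end{proof}

\begin{defi}
Let $J=(j_1,\ldots,j_l)$ be a reduced word for $w$, and let $\beta_k=s_{j_1}\cdots s_{j_{k-1}}\alpha_{j_k}$. The {\em root polynomials} of $J$ are the following ordered products in the ring $S\otimes_C\cH$:
\[\cR^X_J=\prod_{k=1}^l\big(1+z_{\beta_k}\otimes\tX_{j_k}\big)\,,\qquad\cR^Y_J=\prod_{k=1}^l\big(1-z_{-\beta_k}\otimes\tY_{j_k}\big)\,.\]
We also put $\theta_w=\prod_{\beta\in\Phi^+\cap w\Phi^-}(-z_\beta/z_{-\beta})=\prod_k(1-\mu_1z_{\beta_k})$.
\end{defi}

By Lemma~\ref{hecke}, the coefficients of $\tX_{I_v}$ in $\cR^X_J$ and of $\tY_{I_v}$ in $\cR^Y_J$ are the sums over subwords
\begin{equation}\label{K}
K^X(I_v,J)=\sum_B\pi^X_{J|B,v}\prod_{k\in B}z_{\beta_k}\,,\qquad K^Y(I_v,J)=\sum_B\pi^Y_{J|B,v}\prod_{k\in B}(-z_{-\beta_k})\,.
\end{equation}

To return to the original bases we need one more family of coefficients. Let $I=(i_1,\ldots,i_r)$ be a word and $A\subset\{1,\ldots,r\}$. Writing $i=i_k$, define operators on $S$ by
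\begin{align*}
&T^X_k(q)=T^Y_k(q)=u_i\,s_i(q)&&\text{if }k\in A\,,\\
&T^X_k(q)=\frac{s_i(q)-q}{x_i}\,,\qquad T^Y_k(q)=\frac{u_{-i}q-s_i(u_{-i}q)}{z_{-i}}&&\text{if }k\notin A\,.
\end{align*}
With either superscript, set
\[c_{I,A}=T_1\cdots T_r(1)\,,\qquad M_{v,\tau}=\sum_Ac_{I_v,A}\,\pi_{I_v|A,\tau}\,,\qquad U_v=\prod_{\beta\in\Phi^+\cap v\Phi^-}u_\beta\,.\]
These are elements of $S$, and $U_v$ is a unit.

\begin{lem}\label{compare}
We have $X_I=\sum_Ac^X_{I,A}\tX_{I|A}$ and $X_{I_v}=U_v\tX_{I_v}+\sum_{\tau<v}M^X_{v,\tau}\tX_{I_\tau}$. The same identities hold with $Y$ in place of $X$.
\end{lem}

\begin{proof}
For $q\in S$, the definitions give
\[X_i\,q=u_is_i(q)\tX_i+\frac{s_i(q)-q}{x_i}\,,\qquad Y_i\,q=u_is_i(q)\tY_i+\frac{u_{-i}q-s_i(u_{-i}q)}{z_{-i}}\]
in $Q_W$. The first identity follows by induction, adding letters on the left. By Lemma~\ref{hecke}, $M^X$ is then the transition matrix between two triangular bases. Its diagonal is found by comparing the coefficients of $\delta_v$. The same applies to $M^Y$.
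\end{proof}

\subsection{The transition coefficients}

\begin{theo}\label{main}
Let $F$ be a formal group law with $H$-coordinates.

{\rm(1)} The root polynomials $\cR^X_J$ and $\cR^Y_J$ depend only on $w$, so their coefficients may be written $K^X(I_v,w)$ and $K^Y(I_v,w)$. We have
\[\delta_w=\sum_{v\le w}K^X(I_v,w)\,\tX_{I_v}=\theta_w\sum_{v\le w}K^Y(I_v,w)\,\tY_{I_v}\,.\]

{\rm(2)} Summing over all chains $v=\tau_0<\cdots<\tau_k\le w$ with $k\ge0$, we have
\begin{align*}
b^X_{w,I_v}&=\sum(-1)^k\,K^X(I_{\tau_k},w)\,\frac{M^X_{\tau_k,\tau_{k-1}}\cdots M^X_{\tau_1,\tau_0}}{U_{\tau_0}\cdots U_{\tau_k}}\,,\\
b^Y_{w,I_v}&=\theta_w\sum(-1)^k\,K^Y(I_{\tau_k},w)\,\frac{M^Y_{\tau_k,\tau_{k-1}}\cdots M^Y_{\tau_1,\tau_0}}{U_{\tau_0}\cdots U_{\tau_k}}\,.
\end{align*}
\end{theo}

\begin{proof}
(1) We follow the evaluation argument of \cite[Lemma~3.3]{LZ}. For $P\in S\otimes_C\cH$ we have ${\rm ev}(P\cdot(q\otimes h))=q\,{\rm ev}(P)\,h$. The identities $\delta_i=1+z_i\tX_i=(-z_i/z_{-i})(1-z_{-i}\tY_i)$ give, with $\beta=\tau\alpha_i$,
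\[\delta_{\tau s_i}=\delta_\tau+z_\beta\,\delta_\tau\tX_i=\frac{-z_\beta}{z_{-\beta}}\big(\delta_\tau-z_{-\beta}\,\delta_\tau\tY_i\big)\,.\]
By induction on the length, ${\rm ev}(\cR^X_J)=\delta_w=\theta_w\,{\rm ev}(\cR^Y_J)$. Since ${\rm ev}$ is injective, the root polynomials depend only on $w$. Only $v\le w$ occur, by triangularity.

(2) Expand $\delta_w=\sum_\tau b^X_{w,I_\tau}X_{I_\tau}$ by Lemma~\ref{compare}, and compare with (1). This gives
\[U_v\,b^X_{w,I_v}=K^X(I_v,w)-\sum_{v<\tau\le w}b^X_{w,I_\tau}M^X_{\tau,v}\,.\]
Iterating yields the first formula, and the second is obtained in the same way.
\end{proof}

\begin{cor}\label{all}
In types $A_n$ and $C_2$, Theorem~{\rm\ref{main}} applies to every formal group law over its own coefficient ring. For any root system, it applies to the universal law over $\mathbb L$ with the bad primes inverted. The sums in part {\rm(2)} then have coefficients in $\mathbb L$, and they specialize to $b^X_{w,I_v}$ and $b^Y_{w,I_v}$ for every formal group law.
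\end{cor}

\begin{proof}
Coordinates exist by Theorem~\ref{exist}. The coefficients $b_{w,I_v}$ commute with change of the ground ring, and $\mathbb L$ has no torsion.
\end{proof}

\begin{examples}
(1) {\em The hyperbolic law}. If $F=H$ and $z_\lambda=x_\lambda$, then all $u_\alpha$ equal $1$, and $c_{I,A}=0$ unless $A$ contains every position. Only the chain with $k=0$ contributes, so $b^X_{w,I_v}=K^X(I_v,w)$ and $b^Y_{w,I_v}=\theta_wK^Y(I_v,w)$. This is \cite[Theorem~4.4]{LZ}. The sign change involution used there has been absorbed in our definitions.

(2) {\em The case $\mu_2=0$}. Here $\tX_{I_v}$ depends only on $v$. The dual basis of equivariant classes has the localizations
\[K^X(I_v,w)=\sum_B(-\mu_1)^{|B|-\ell(v)}\prod_{k\in B}z_{\beta_k}\,,\]
where $J|B$ runs over the subwords with Demazure product $v$. Thus Graham's formula, and Billey's if also $\mu_1=0$, holds in the theory of $F$. By Theorem~\ref{exist}~(d), this includes integral cobordism in type $C_2$.

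(3) {\em Cobordism in type $A_2$}. Take $H$ additive, so that $z_{\epsilon_j-\epsilon_k}=x_{\epsilon_j}-x_{\epsilon_k}$. Let $\gamma=\alpha_1+\alpha_2$. Then $M^X_{s_1s_2,s_2}=(u_\gamma-u_2)/x_1$, and the two chains from $s_2$ give
\[b^X_{s_1s_2,(2)}=\frac{z_\gamma}{u_2}-z_1z_\gamma\,\frac{u_\gamma-u_2}{x_1\,u_2\,u_1u_\gamma}=x_\gamma\,.\]
This agrees with the expansion $\delta_{s_1s_2}=\delta_1+x_\gamma\delta_1X_2$.
\end{examples}

\section{The obstruction at bad primes}\label{obstr}

We say that a basis of $\DF$ has {\em structure constants in $C$} if its $C$-span is closed under multiplication. This is the property which allowed us, as in \cite{Bi,Wi,LZ}, to multiply out a root polynomial without moving coefficients past Demazure elements. We now study all triangular bases with this property, whether or not they come from coordinates.

\begin{theo}\label{nogo}
Let $\Phi$ be irreducible, and let $p$ be a bad prime.

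{\rm(1)} If $\DF$ has a triangular basis with structure constants in $R$, then all coefficients of $[p]_F(t)$ lie in the ideal $(p,v_1)$.

{\rm(2)} Let $R$ be a field of characteristic $p$, and let $F$ have finite height $h\ge2$. If $\DF$ has a triangular basis with structure constants in $S^W$, then $(\Phi,p)$ is $(C_2,2)$ or $(G_2,3)$.
\end{theo}

\subsection{Relations in rank two}
We treat both parts together. Thus $C=R$ in case (1), $C=S^W$ in case (2), and $\{Z_v\}$ is a triangular basis whose $C$-span $\mathcal A$ is closed under multiplication. In both cases $C\cap S^\times=C^\times$.

By triangularity, $Z_{\rm Id}\in S^\times$ and $Z_{\rm Id}^2\in CZ_{\rm Id}$. Hence $Z_{\rm Id}\in C^\times$, and $1\in\mathcal A$. Write
\[Z_i:=Z_{s_i}=f_i+g_i\delta_i\,.\]
Since $Z_i\in S^\times X_i+S$, both $x_if_i$ and $x_ig_i$ are units of $S$. For any choice of reduced words, the products $Z_{I_v}$ form a triangular basis contained in $\mathcal A$, and therefore a $C$-basis of $\mathcal A$. All of this remains true if we replace $Z_i$ by $\gamma Z_i+r$, with $\gamma\in C^\times$ and $r\in C$.

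The elements $1$ and $f_i$ are linearly independent over $C$. In case (1), multiply a relation by $x_i$ and take constant terms. In case (2), a relation would make $f_i$ invariant, so that $x_i\sim x_{w\alpha_i}$ for all $w$. Choose $w$ with $w\alpha_i\ne\pm\alpha_i$, and a map $\Lambda\to\zz$ killing $\alpha_i$ but not $w\alpha_i$. We would get $[k]_F(t)=0$ for some $k\ne0$, contrary to the finiteness of the height.

The next lemma compares coefficients in braid relations, in the manner of \cite{Gu,BE}. Here the relations have unknown lower terms, and $f_i$ may depend on all the variables.

\begin{lem}\label{ranktwo}
After replacements $Z_i\mapsto\gamma Z_i+r$, the following hold.

{\rm(i)} We have $f_i+s_if_i\in C$. If $w\alpha_i=\alpha_j$, then $wf_i-f_j\in C$.

{\rm(ii)} Suppose that $2\in R^\times$. Then $f_{w\alpha_i}:=wf_i$ is well defined, and $f_\alpha+f_{-\alpha}\in C$ depends only on the orbit of $\alpha$. If $s_is_j$ has order $m\ge3$, and $\beta_1=\alpha_i,\ \beta_2=s_i\alpha_j,\ \ldots,\ \beta_m=\alpha_j$ are the roots attached to the word $(i,j,i,\ldots)$, then
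\begin{equation}\label{quad}
f_{\beta_1}f_{\beta_m}+\sum_{k=1}^{m-2}f_{-\beta_k}f_{\beta_{k+1}}-f_{\beta_{m-1}}f_{\beta_m}\in C\,.
\end{equation}
\end{lem}

\begin{proof}
The coefficient of $\delta_i$ in $Z_i^2\in CZ_i+C$ is $(f_i+s_if_i)g_i$. This proves the first claim.

Let $i\ne j$, and let $m$ be the order of $s_is_j$. Let $I=(i,j,\ldots)$ and $I'=(j,i,\ldots)$ have length $m$, with last letters $a$ and $a'$. There is a relation
\begin{equation}\label{braid}
Z_I=\gamma Z_{I'}+\sum_\tau r_\tau Z_{I_\tau}\,,\qquad\gamma\in C^\times,\quad r_\tau\in C\,,
\end{equation}
where $\tau\in\langle s_i,s_j\rangle$ has length less than $m$. Let $v=s_is_j\cdots$ and $v'=s_js_i\cdots$ have length $m-1$, so that $v\alpha_a=\alpha_j$ and $v'\alpha_{a'}=\alpha_i$. Each of $v,v'$ is the product of exactly one subword of $I$, and of exactly one subword of $I'$. The coefficients of $\delta_v$ and $\delta_{v'}$ in \eqref{braid} therefore give
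\begin{equation}\label{lin}
vf_a=\gamma f_j+r_v\,,\qquad f_i=\gamma\,v'f_{a'}+r_{v'}\,.
\end{equation}

The Dynkin diagram is a tree. Moving outwards from one node, and replacing $Z_j$ by $\gamma Z_j+r_v$ along each edge with $m=3$, we arrange that $s_is_jf_i=f_j$ on all such edges. This condition is symmetric in $i$ and $j$. From now on, \eqref{braid} refers to the new generators.

If $m=3$, then \eqref{lin} and linear independence give $\gamma=1$ and $r_v=r_{v'}=0$. If $m$ is even, then $a=j$, $v^2=1$, and $v$ fixes $x_j$. Multiplying the first equation of \eqref{lin} by $x_j$ shows that $\gamma$ has constant term $1$. Applying $v$ to that equation gives $\gamma^2=1$ and $(\gamma+1)r_v=0$. Thus $\gamma=1$ in both cases, since $S$ is a domain in case (2). It follows that $2r_v=0$, and likewise $2r_{v'}=0$. So, for every $m$, the differences $vf_a-f_j$ and $v'f_{a'}-f_i$ lie in $C$, and they vanish if $2\in R^\times$.

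Now let $w\alpha_i=\alpha_j$ with $w\ne{\rm Id}$, where $i=j$ is allowed. Choose $l$ with $w\alpha_l<0$; then $l\ne i$. Write $w=w'w''$, where $w''\in\langle s_i,s_l\rangle$ and $w'\alpha_i,w'\alpha_l>0$. The root $w''\alpha_i$ is positive. It is simple, since otherwise $\alpha_j$ would be a sum of two or more positive roots. As $w''\ne{\rm Id}$, it is one of the elements of length $m-1$ just treated, for the pair $i,l$. Induction on $\ell(w)$ proves (i), and gives $wf_i=f_j$ if $2\in R^\times$. The first two claims of (ii) follow.

Finally, let $2\in R^\times$, so that $\gamma=1$ and $r_v=r_{v'}=0$. Let $w_k=s_is_j\cdots$ have length $k$, and take the coefficient of $\delta_\tau$ in \eqref{braid} for $\tau=w_{m-2}$. We divide all contributions by the coefficient of $\delta_\tau$ in $Z_{I_\tau}$. A subword of $I$ with product $\tau$ omits two adjacent letters, say those after the first $k$, where $0\le k\le m-2$. It contributes $w_k(f_if_j)$, which is $f_{\beta_1}f_{\beta_m}$ for $k=0$ and $f_{-\beta_k}f_{\beta_{k+1}}$ for $k\ge1$. The only subword of $I'$ with product $\tau$ omits the first and last letters, and contributes $f_{\beta_m}f_{\beta_{m-1}}$. Hence the expression \eqref{quad} equals $r_\tau$.
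\end{proof}

\subsection{Fixed points of an element of order $p$}
We recover the $p$-series of $F$ from the fixed locus of a suitable element of $W$. The local calculation is as follows.

\begin{lem}\label{fixed}
Suppose that $pR=0$. Let $\xi$ be a primitive $p$th root of unity, $L=\zz[\xi]^d$, and $S'=R[[L]]_F$. Let $\sigma$ be the automorphism of $S'$ induced by $\xi$, and let $\mathfrak a$ be the ideal generated by all $\sigma q-q$. Let $\lambda_1,\ldots,\lambda_d\in L$ give a basis of $L/(1-\xi)L$, and let $y_a\sim x_{\lambda_a}$. Assume one of the following.
\begin{itemize}
\item[(a)] For some hyperbolic law $H$ over $S'$, we have $y_a+_H\sigma y_a+_H\cdots+_H\sigma^{p-1}y_a=0$ for all $a$.
\item[(b)] We have $p=3$, $d=1$, and $y_1+\sigma y_1+\sigma^2y_1\sim e\,y_1\,\sigma y_1\,\sigma^2y_1$ with $e\in R$.
\end{itemize}
Then
\begin{equation}\label{two}
R[[x_{\lambda_1},\ldots,x_{\lambda_d}]]\big/\big([p]_F(x_{\lambda_a})\big)_a\ \cong\ S'/\mathfrak a\ \cong\ R[[y_1,\ldots,y_d]]\big/\big(e\,y_a^p\big)_a
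\end{equation}
for some $e\in R[[y_1,\ldots,y_d]]$. We can take $e\in R$ in case {\rm(b)}, and in case {\rm(a)} when $H$ is defined over $R$.
\end{lem}

\begin{proof}
The module $L/pL$ is free of rank $d$ over the local ring $\zz[\xi]/(p)$. By Nakayama's lemma, the $\xi^k\lambda_a$ with $0\le k\le p-2$ form an $\mathbb F_p$-basis of it. So $S'$ is the power series ring in the corresponding $\sigma^kx_{\lambda_a}$, and also in the corresponding $\sigma^ky_a$.

The ideal $\mathfrak a$ is generated by the $\sigma q-q$ with $q$ in any one system of variables. Take the first system, and factor out the generators with $k\le p-3$. What remains is the power series ring in the $x_{\lambda_a}$. Since $1+\xi+\cdots+\xi^{p-1}=0$, the image of $\sigma^{p-1}x_{\lambda_a}$ is $[1-p]_F(x_{\lambda_a})$. By \eqref{diff}, the remaining generators are unit multiples of the $[p]_F(x_{\lambda_a})$.

In case (a), the same argument with the second system gives the generators $[p]_H(y_a)$, and we apply \eqref{pH}. In case (b), the image $y'$ of $\sigma^2y_1$ in $R[[y_1]]$ satisfies $y'-y_1=y'+2y_1\sim e\,y_1^2y'$. Hence $y'\sim y_1$, and the remaining generator $y'-y_1$ is a unit multiple of $e\,y_1^3$.
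\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{nogo}}]
In case (1) put $d=1$. We must show that $[p]_F=0$ over $R/(p,v_1)$. If $p$ is odd, the type is exceptional, and we pass to this quotient at once. If $p=2$, we pass to it after constructing $y_1\in S$ below. In case (2) put $d=2$, and suppose that $(\Phi,p)$ is neither of the two exceptions.

We will find a standard parabolic subsystem $\Psi$, with weight lattice $\Lambda_\Psi$, and an element $\sigma$ of its Weyl group satisfying $1+\sigma+\cdots+\sigma^{p-1}=0$ on $\Lambda_\Psi$. We will also find roots $\gamma_1,\ldots,\gamma_d\in\Psi$ which are linearly independent in $\Lambda_\Psi/(1-\sigma)\Lambda_\Psi$, and elements $y_a\sim x_{\gamma_a}$ of $S$ satisfying relation (a) or (b) of Lemma~\ref{fixed}, with parameters in $C$.

\smallskip
{\em The prime $2$.} In case (1), take $\Psi$ of type $C_2$, $D_4$ or $G_2$, and a simple root $\gamma_1=\alpha_i$ of $\Psi$ outside $2\Lambda_\Psi$. In case (2), take $\Psi$ of type $B_3$, $C_3$, $D_4$ or $G_2$. Choose $\gamma_1=\alpha_i$ and $\gamma_2=w\alpha_i$ at an angle $2\pi/3$, with $w$ in the Weyl group of $\Psi$. Each of $\gamma_1,\gamma_2,\gamma_1+\gamma_2$ has odd pairing with some coroot of $\Psi$, so $\gamma_1,\gamma_2$ are independent modulo $2\Lambda_\Psi$.

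Let $\sigma$ be the longest element for $\Psi$, which acts as $-1$ on $\Lambda_\Psi$. Since $\sigma s_i$ fixes $\alpha_i$, Lemma~\ref{ranktwo}~(i) gives $\mu_1:=f_i+\sigma f_i\in C$. Hence $y_1=1/f_i$ satisfies $y_1+_H\sigma y_1=0$, with $\mu_2=0$. In case (2), so does $y_2=wy_1$, because $w$ commutes with $\sigma$.

\smallskip
{\em Odd primes, $\Phi$ not of type $G_2$.} Take $\Psi$ of type $F_4$ or $E_6$ if $p=3$, and of type $E_8$ if $p=5$. The prime $p$ divides the Coxeter number of $\Psi$ and none of its exponents. So we can take for $\sigma$ a power of a Coxeter element which has order $p$.

Put $z_\alpha=1/f_\alpha$, and apply \eqref{quad} to adjacent long simple roots $\alpha,\beta$ of $\Psi$; in types $E_6,E_8$ all roots count as long. With $\mu_1=f_\alpha+f_{-\alpha}$, it reads
\[f_\alpha f_\beta+(\mu_1-f_\alpha)f_{\alpha+\beta}-f_{\alpha+\beta}f_\beta=-\mu_2\,,\qquad\mu_2\in C\,.\]
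Equivalently, $z_{\alpha+\beta}=z_\alpha+_Hz_\beta$. We also have $z_\alpha+_Hz_{-\alpha}=0$.

Two long roots of $\Psi$ whose sum is a root form a base of a parabolic subsystem of type $A_2$, so they are conjugate to two adjacent long simple roots. All unordered pairs of the latter kind are conjugate, through subdiagrams of type $A_3$. Thus the relations above hold for all long roots, with the same $H$. By induction on the height in the system of long roots, $z$ extends to a homomorphism from the lattice that they span to $(\cI,+_H)$. Consequently $z_\gamma$ satisfies relation (a) for every long root $\gamma$.

In types $F_4,E_6,E_8$, this lattice has index $4,3,1$ in $\Lambda_\Psi$, while $\Lambda_\Psi/(1-\sigma)\Lambda_\Psi$ has dimension $2,3,2$ over $\mathbb F_p$. So there are two independent long roots $\gamma_1,\gamma_2$, and we take $y_a=z_{\gamma_a}$ for $a\le d$.

\smallskip
{\em The prime $3$ in type $G_2$.} This occurs only in case (1), and we take $\Psi=\Phi$. Put $\varphi_\alpha=(f_\alpha-f_{-\alpha})/2$. Then $\varphi_{-\alpha}=-\varphi_\alpha$, and $f_\alpha-\varphi_\alpha\in R$ depends only on the length of $\alpha$. Label the short roots $\pm\epsilon_k$, $k\in\zz/3$, so that
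\[(\beta_1,\ldots,\beta_6)=(\epsilon_1,\ \epsilon_1-\epsilon_2,\ -\epsilon_2,\ \epsilon_3-\epsilon_2,\ \epsilon_3,\ \epsilon_3-\epsilon_1)\,,\]
and let $\sigma\epsilon_k=\epsilon_{k+1}$. When \eqref{quad} is rewritten in terms of $\varphi$, the linear terms cancel, and we obtain
\[\varphi_{\beta_1}\varphi_{\beta_6}-\sum_{k=1}^5\varphi_{\beta_k}\varphi_{\beta_{k+1}}=\sum_{k\in\zz/3}\varphi_{\epsilon_k-\epsilon_{k+1}}\big(\varphi_{\epsilon_{k+1}}-\varphi_{\epsilon_k}\big)=e\in R\,.\]
Let $t_k=1/\varphi_{\epsilon_k}\sim x_{\epsilon_k}$ and $y_1=\varphi_{\epsilon_2-\epsilon_3}(t_2-t_3)\,t_1$. Multiplying by $t_1t_2t_3$ gives
\[y_1+\sigma y_1+\sigma^2y_1=e\,t_1t_2t_3\,.\]
The reflection in $\epsilon_2-\epsilon_3$ exchanges $t_2$ and $t_3$, so $x_{\epsilon_2-\epsilon_3}$ divides $t_2-t_3$. Comparing linear terms shows that the quotient is a unit. Hence $y_1\sim t_1$, and relation (b) holds. Finally, $\gamma_1=\epsilon_1$ generates $\Lambda$ over $\zz[\sigma]$, so it lies outside $(1-\sigma)\Lambda$.

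\smallskip
{\em Conclusion.} Through $\sigma$, the lattice $\Lambda_\Psi$ is a torsion-free module over $\zz[\xi]$. It is free, since $\zz[\xi]$ is a principal ideal domain for $p\le5$. Some coordinate projection $\Lambda_\Psi\to L=\zz[\xi]^d$ takes the $\gamma_a$ to a basis of $L/(1-\xi)L$. Composing it with the restriction $\Lambda\to\Lambda_\Psi$ gives a $\sigma$-equivariant map $S\to S'$. Lemma~\ref{fixed} applies to the images of the $y_a$.

In case (1), let $\mathfrak m$ be the augmentation ideal of $S'/\mathfrak a$. Since $p=v_1=0$ in $R$, the series $[p]_F(t)$ is divisible by $t^{p+1}$. The two sides of \eqref{two} then identify $\mathfrak m^p/\mathfrak m^{p+1}$ with $R$ and with $R/(e)$. So $e=0$, and $S'/\mathfrak a=R[[y_1]]$. In this ring $x_{\lambda_1}\sim y_1$ and $[p]_F(x_{\lambda_1})=0$, which forces $[p]_F=0$.

In case (2), the left side of \eqref{two} has dimension $p^{2h}$ over $R$. If $e$ is a unit, the right side has dimension $p^2$. Otherwise it surjects onto $R[[y_1,y_2]]/(e)$, and has infinite dimension. Both contradict $2\le h<\infty$.
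\end{proof}

\subsection{The classification}

\begin{cor}\label{class}
Let $\Phi$ be irreducible.

{\rm(1)} In type $A_n$, the algebra $\DF$ always has a triangular basis with structure constants in $R$. In types $B_n$, $C_n$, $D_n$, it has one if and only if all coefficients of $[2]_F(t)$ lie in $(2,a_{11})$.

{\rm(2)} Let $R$ be an algebraically closed field. In any type, such a basis exists if and only if the characteristic $p$ is not a bad prime, or $F$ has height $1$ or $\infty$. If structure constants in $S^W$ are allowed, the additional cases are exactly $(\Phi,p)=(C_2,2)$ and $(G_2,3)$, with any height.

{\rm(3)} For the universal law over $\mathbb L$, a triangular basis with structure constants in $S^W$ exists if and only if $\Phi$ has type $A_n$ or $C_2$.
\end{cor}

\begin{proof}
For existence, apply Lemma~\ref{hecke} to the coordinates of Theorem~\ref{exist}. In heights $1$ and $\infty$, use instead an isomorphism with the multiplicative or additive law. Necessity in (1) and (2) is Theorem~\ref{nogo}. In (3), a basis with invariant structure constants specializes to one for a law of height $2$ over $\overline{\mathbb F}_2$, and we apply (2).
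\end{proof}

\begin{rems}
(1) In the exceptional types over a general ring, a gap remains between the sufficient condition of Theorem~\ref{exist}~(c) and the necessary condition of Theorem~\ref{nogo}~(1).

(2) Theorem~\ref{nogo} does not address subword formulas whose weights depend on dynamical parameters, such as the one in \cite{LXZ}.
\end{rems}

\section{A formula for Bott-Samelson classes}\label{bs}

We use the conventions of \cite[Section~2]{LZ}, where a Bott-Samelson class is a function $\zeta_I\colon W\to S$. The class $\zeta_\emptyset$ is supported at the identity, with value $\prod_{\alpha>0}x_{-\alpha}$, and
\[\zeta_{(I,i)}(\tau)=\frac{\zeta_I(\tau)}{x_{-\tau\alpha_i}}+\frac{\zeta_I(\tau s_i)}{x_{\tau\alpha_i}}\,.\]
Write $[\delta_\tau]P$ for the coefficient of $\delta_\tau$ in $P\in Q_W$. Then
\begin{equation}\label{zeta}
\zeta_I(\tau)=\prod_{\alpha>0}x_{-\tau\alpha}\cdot[\delta_\tau]Y_I\,,
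\end{equation}
as both sides satisfy the same recursion. Problem~6.1 of \cite{LZ} asks for a combinatorial formula for a generating function of the values $\zeta_I(ww_\circ)$. We express each of these values as a sum over pairs of subwords.

Fix $H$-coordinates. For $h\in\cH$, let $\varepsilon(h)\in C$ be the coefficient of $\tY_{I_{w_\circ}}$ in $h$. By Lemma~\ref{hecke}, its value on any product of the $\tX_i$ and $\tY_i$ is a universal polynomial in $\mu_1,\mu_2$.

\begin{theo}\label{bsthm}
Let $I$ be any word, and let $J$ be a reduced word for $w$, with roots $\beta_k$. Then
\[\zeta_I(ww_\circ)=\prod_{\alpha>0}u_{w\alpha}^{-1}\;\sum_{A,B}\varepsilon\big(\tX_{(J|B)^{-1}}\tY_{I|A}\big)\,c^Y_{I,A}\prod_{k\in B}z_{-\beta_k}\,,\]
where $A$ and $B$ run over the sets of positions in $I$ and $J$. If $H$ is additive, the factor $\varepsilon(\cdot)$ is $1$ when $(J|B)^{-1}$ followed by $I|A$ is a reduced word for $w_\circ$, and is $0$ otherwise.
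\end{theo}

\begin{proof}
In the reduced word $J^{-1}$ for $w^{-1}$, the root attached to the letter $j_k$ is $-w^{-1}\beta_k$. Theorem~\ref{main}~(1) therefore gives
\[\delta_{w^{-1}}=\sum_Bw^{-1}\Big(\prod_{k\in B}z_{-\beta_k}\Big)\,\tX_{(J|B)^{-1}}\,.\]
For $h\in\cH$ we have $[\delta_{w_\circ}]h=\varepsilon(h)/\prod_{\alpha>0}z_\alpha$. Hence
\[[\delta_{ww_\circ}]h=w\big([\delta_{w_\circ}](\delta_{w^{-1}}h)\big)=\prod_{\alpha>0}z_{w\alpha}^{-1}\;\sum_B\varepsilon\big(\tX_{(J|B)^{-1}}h\big)\prod_{k\in B}z_{-\beta_k}\,.\]
Apply this to each term of $Y_I=\sum_Ac^Y_{I,A}\tY_{I|A}$, and substitute in \eqref{zeta}, whose prefactor for $\tau=ww_\circ$ is $\prod_{\alpha>0}x_{w\alpha}$. If $H$ is additive, the elements $\tX_i=\tY_i$ square to zero and satisfy the braid relations, which gives the last assertion.
\end{proof}

As in Corollary~\ref{all}, this determines the Bott-Samelson classes for every formal group law. Neither this formula nor that of Theorem~\ref{main}~(2) is free of cancellation in general. When $F=H$ and $z_\lambda=x_\lambda$, only the full set $A$ contributes, and Theorem~\ref{bsthm} reduces to a single sum over the subwords of $J$.

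\end{document}
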